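\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\numberwithin{equation}{thm}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\lcg}{\operatorname{lcg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}
\newcommand{\property}[1]{\medskip\noindent{\it Property~\thethm.#1.}}

\begin{document}

\title{A short proof of the Du~Bois property of log centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
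\maketitle

Every union of log canonical centers is Du~Bois \cite{KK10}. Some of the good
behavior of these centers persists when the minimal log discrepancy is only small.
Koll\'ar showed that a bound of $\frac16$ is enough for seminormality \cite{Kol14}.
Koll\'ar and Kov\'acs then found the optimal bound for the Du~Bois property. It is
the log canonical gap $\lcg(n)$; see Definitions~\ref{mld.defn} and~\ref{lcg.defn}.

\begin{thm}\cite[Thm.1]{KK25}\label{main.thm}
Let $(X,\Delta)$ be an $n$-dimensional log canonical pair. Then every closed subset
$V\subset X$ with $\mld(V,X,\Delta)<\lcg(n)$ is Du~Bois.
\end{thm}

Here $X$ may be any algebraic space of finite type over a field of characteristic~0.
This note gives a simpler proof of the theorem.

The difficulty comes from the log canonical centers of $(X,\Delta)$. In \cite{KK25}
they are handled by shrinking the ambient space. The theorem is generalized to
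crepant log structures, and its hypothesis is carried to each center by precise
inversion of adjunction. The centers are glued using seminormality. Finally, $V$ is
separated from them using the subadditivity of minimal log discrepancies and
repeated Mayer--Vietoris arguments. The main theorem of \cite{KK10} is an input
throughout.

We need none of these steps, since we keep $X$ fixed and enlarge $V$. Let $W$ be
minimal among the log canonical centers that are not contained in $V$. Then
$V\cup W$ again satisfies the hypothesis, and finitely many such enlargements lead
from $V$ to $X$. Minimality turns each of them into a klt problem: $W$ is normal
outside $V$, and it is the image of a klt stratum on a birational model of $X$. We
deduce that adding $W$ does not change the higher cohomology sheaves of the Du~Bois
complex, and the theorem follows.

The tools for a single enlargement are known. The model in Lemma~\ref{model.lem} is
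the one used in \cite{Kol14, KK25}. The combination of a splitting criterion,
Koll\'ar's decomposition theorem and the trace map on a minimal stratum comes from
\cite{KK10, KK25}, and Proposition~\ref{descent.prop} is a variant of
\cite[Thm.6]{KK25}. For the use of multiplier ideals in this context see
\cite{KS11}. The proofs of the case $\mld=0$ in \cite{FL22, Par23} also proceed
along the log canonical centers. What is new here is the direction of the induction,
together with the comparison of two multiplier ideals in Lemma~\ref{ideals.lem}. No
result of \cite{KK25} is used.

\medskip

Our terminology is that of \cite{KM98, Kol13}. Closed subsets carry their reduced
structure, and $\II_Z$ denotes the ideal sheaf of $Z$.

\begin{defn}[Minimal log discrepancy]\label{mld.defn}
Let $(X,\Delta)$ be log canonical (lc). For an irreducible closed subset
$V\subsetneq X$, we write $\mld(V,X,\Delta)$ for the infimum of $1+a(F,X,\Delta)$,
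taken over the divisors $F$ over $X$ with center $V$. For a reducible $V$ we take
the maximum over its irreducible components. For $V=X$ and $V=\emptyset$ the value
is $0$.

The {\it lc centers} are the irreducible closed subsets with $\mld=0$. There are
finitely many of them, and with our convention $X$ is one.
\end{defn}

\begin{defn}[Log canonical gap]\label{lcg.defn}
We let $\lcg(n)$ be the largest real number for which the following implication
holds. If $Y$ is $\QQ$-factorial of dimension $n$, $G$ is an effective
$\ZZ$-divisor, and $(Y,dG)$ is lc for some $d>1-\lcg(n)$, then $(Y,G)$ is lc.

For $n\geq 1$ this number is at most $1$, and it is positive by \cite{HMX14}.
\end{defn}

\subsection*{Du~Bois pairs}{\ }

\noindent
From now on we work over $\CC$; see Paragraph~\ref{reductions.say}. We first list
what we need about Du~Bois complexes and multiplier ideals.

\begin{say}[Du~Bois complexes]\label{db.say}
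References are \cite{DB81, Kov11} and \cite[Chap.6]{Kol13}. A closed subset $Z$ of a
reduced scheme $X$ of finite type gives an exact triangle
\begin{equation}\label{triangle.eq}
\DB_{X,Z}\to\DB_X\to\DB_Z\xrightarrow{+1}
\end{equation}
of complexes whose cohomology sheaves $h^i$ vanish for $i<0$. It receives a map from
$\II_Z\to\OO_X\to\OO_Z$, and everything is functorial in $(X,Z)$. We say that $X$ is
{\it Du~Bois} if $\OO_X\to\DB_X$ is a quasi-isomorphism, and that $(X,Z)$ is a
{\it Du~Bois pair} if $\II_Z\to\DB_{X,Z}$ is one. Simple normal crossing (snc) pairs
are Du~Bois pairs.

\property{2} \cite[5.2]{Sai00} The sheaf $h^0(\DB_X)$ is the structure sheaf of the
seminormalization. So it contains $\OO_X$, with equality if $X$ is normal.

\property{3} \cite[4.11]{DB81} If $\nu:X'\to X$ is proper and is an isomorphism over
$X\setminus Z$, then $\DB_{X,Z}\simeq R\nu_*\DB_{X',\nu^{-1}(Z)}$.

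\property{4} \cite[5.4]{Kov11} If $X$ is a variety and $\II_Z\to\DB_{X,Z}$ has a
left inverse, then $(X,Z)$ is a Du~Bois pair.
\end{say}

\begin{say}[Multiplier ideals]\label{mult.say}
Let $P$ be a normal variety and $\Gamma$ an effective $\QQ$-divisor such that
$K_P+\Gamma$ is $\QQ$-Cartier. On a log resolution $\mu:P'\to P$ write
$K_{P'}+\Gamma'=\mu^*(K_P+\Gamma)$. The multiplier ideal is
$\JJ(P,\Gamma):=\mu_*\OO_{P'}(-\rdown{\Gamma'})$. A local function $\phi$ belongs to
it iff $\ord_F\phi+a(F,P,\Gamma)>-1$ for every divisor $F$ over $P$.

\property{1} (Local vanishing \cite[9.4.17]{Laz04}.) We have
$R\mu_*\OO_{P'}(-\rdown{\Gamma'})\simeq\JJ(P,\Gamma)$.

\property{2} (Koll\'ar's decomposition theorem.) Let $p:P'\to W$ be a projective
surjection from a smooth variety to an affine variety. Let $L$ be a Cartier divisor
with $L\sim_\QQ K_{P'}+N+M$, where $N$ is snc with coefficients in $[0,1)$ and $M$
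is semiample. Then $p_*\OO_{P'}(L)\to Rp_*\OO_{P'}(L)$ has a left inverse.

\medskip

For $L=K_{P'}$ this is \cite[3.1]{Kol86}, applied to a compactification of $p$. The
general case reduces to it as usual; see also \cite[10.41]{Kol13}. Indeed, by
Bertini's theorem we can absorb $M$ into $N$. Then $\OO_{P'}(L)$ is a direct summand
of $R\pi_*\omega_{P''}$, where $\pi:P''\to P'$ resolves the cyclic cover defined by
$L-K_{P'}\sim_\QQ N$ \cite[\S3]{EV92}.
\end{say}

The next criterion involves two divisors with the same multiplier ideal. One of them
has mild singularities, and the other has the right positivity.

\begin{prop}\label{descent.prop}
Let $f:P\to W$ be a projective surjection of normal varieties, with $W$ affine. Let
$Z\subsetneq W$ be closed and set $E:=f^{-1}(Z)$. Suppose that there are effective
$\QQ$-divisors $\Gamma$ and $\Lambda$ on $P$ such that
\begin{enumerate}
\item $(P,\Gamma)$ is lc,
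\item $-(K_P+\Lambda)$ is $\QQ$-Cartier and semiample, and
\item $\JJ(P,\Gamma)=\JJ(P,\Lambda)=\II_E$.
\end{enumerate}
Then $(W,Z)$ is a Du~Bois pair.
\end{prop}

\begin{proof}
Take a common log resolution $\mu:P'\to P$ on which $E':=\mu^{-1}(E)$ is an snc
divisor, and set $p:=f\circ\mu$. The map $\II_Z\to Rp_*\OO_{P'}(-E')$ factors
through $\DB_{W,Z}$, since $(P',E')$ is a Du~Bois pair. By (\ref{db.say}.4) it is
enough to find a left inverse of this map. We build one in three steps.

By (1) the coefficients of $\Gamma'$ are at most $1$, and by (3) those equal to $1$
occur only over $E$. Thus $\rdown{\Gamma'}\leq E'$, and (\ref{mult.say}.1) gives
\begin{equation}\label{first.eq}
Rp_*\OO_{P'}(-E')\to Rp_*\OO_{P'}(-\rdown{\Gamma'})\simeq Rf_*\II_E .
\end{equation}

Next, $-\rdown{\Lambda'}=K_{P'}+\{\Lambda'\}-\mu^*(K_P+\Lambda)$. By (2) we can
apply (\ref{mult.say}.2) to this divisor. Using (\ref{mult.say}.1) again, we get a
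map
\begin{equation}\label{second.eq}
Rf_*\II_E\simeq Rp_*\OO_{P'}(-\rdown{\Lambda'})\to f_*\II_E
\end{equation}
which is the identity on $h^0$.

Finally, let $\tau:\widetilde W\to W$ be the finite part of the Stein factorization
of $f$. The sections of $f_*\II_E$ are the functions on $\widetilde W$ that vanish
on $\tau^{-1}(Z)$. Since $W$ is normal, the trace of such a function is regular on
$W$ and vanishes on $Z$ \cite[5.14--15]{AM69}. So the trace divided by $\deg\tau$ is
a map
\begin{equation}\label{third.eq}
f_*\II_E\to\II_Z .
\end{equation}
The composite of (\ref{first.eq}), (\ref{second.eq}) and (\ref{third.eq}) sends the
pull-back of a section of $\II_Z$ to that same section. Hence it is a left inverse.
\end{proof}

\subsection*{A model and its minimal centers}{\ }

\begin{say}[Reductions]\label{reductions.say}
The hypothesis and the conclusion of Theorem~\ref{main.thm} are \'etale local on
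$X$, and they are insensitive to extensions of the ground field. By the Lefschetz
principle we may take $X$ to be an affine variety over $\CC$.

Real coefficients cause no trouble. The boundaries supported on $\supp\Delta$ that
give an lc pair form a rational polytope, and each discrepancy is an affine function
on it. The hypothesis is a strict inequality for finitely many discrepancies, so it
still holds at a nearby rational point.

Thus we assume that $\Delta$ is a $\QQ$-divisor and, after shrinking $X$, that
$K_X+\Delta\sim_\QQ0$.
\end{say}

The gap is used only in the last line of the next proof.

\begin{lem}\label{model.lem}
Let $V\subsetneq X$ be closed with $\mld(V,X,\Delta)<\lcg(n)$. There are a
projective birational morphism $g:Y\to X$, a $\QQ$-factorial dlt pair $(Y,\Theta)$,
a reduced divisor $D$ on $Y$ and a rational number $0<\epsilon<1$ such that
\begin{enumerate}
\item $K_Y+\Theta+\epsilon D=g^*(K_X+\Delta)$,
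\item $-D$ is semiample and $D=g^{-1}(V)$, and
\item $(Y,\rdown{\Theta}+D)$ is lc.
\end{enumerate}
\end{lem}

\begin{proof}
For each irreducible component $V_i$ of $V$, choose a divisor $F_i$ over $X$ with
center $V_i$ and $1+a(F_i,X,\Delta)<\lcg(n)$. These discrepancies are negative, so
by \cite[1.38]{Kol13} the $F_i$ all appear on some crepant, projective,
$\QQ$-factorial dlt model $(Y_0,\Delta_0)\to(X,\Delta)$. Set $D_0:=\sum F_i$, and
choose $\epsilon$ so that $\Theta_0:=\Delta_0-\epsilon D_0$ is effective.

We use the following result of \cite[Thm.1.1]{Bir12} and \cite[Thm.1.6]{HX13}. If
$(Y_0,\Delta_0)$ is $\QQ$-factorial and dlt, $K_{Y_0}+\Delta_0\sim_\QQ0$ over $X$,
and $0\leq\Theta_0\leq\Delta_0$ are $\QQ$-divisors, then the
$(K_{Y_0}+\Theta_0)$-MMP over $X$ with ample scaling ends with a good minimal model
or a Mori fiber space. As $Y_0\to X$ is birational, we get a good minimal model
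$g:(Y,\Theta)\to X$, which is $\QQ$-factorial and dlt. Let $D$ be the push-forward
of $D_0$. Then (1) holds, and $-\epsilon D\sim_\QQ K_Y+\Theta$ is semiample because
$X$ is affine.

Discrepancies do not decrease under the MMP \cite[3.38]{KM98}, so
\[
a(F_i,X,\Delta)+\epsilon\ord_{F_i}D=a(F_i,Y,\Theta)\geq
a(F_i,Y_0,\Theta_0)=a(F_i,X,\Delta)+\epsilon .
\]
Thus the center of each $F_i$ on $Y$ lies in $D$, and $g(D)=V$. The fibers of $g$
are connected. If one of them met $D$ without being contained in it, it would
contain a curve $C$ with $D\cdot C>0$, although $-D$ is nef. This proves (2).

The pair $(Y,\Theta+\epsilon D)$ is lc by (1), so $\rdown{\Theta}$ and $D$ have no
common component. Every component of $\rdown{\Theta}+D$ has coefficient
$>1-\lcg(n)$ in $\Theta+\epsilon D$. If $d$ is the least of these coefficients, then
$\bigl(Y,d(\rdown{\Theta}+D)\bigr)$ is lc, and Definition~\ref{lcg.defn} gives (3).
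\end{proof}

\begin{say}[Adjunction]\label{adj.say}
Let $(Y,\Theta)$ be $\QQ$-factorial and dlt, and set $S:=\rdown{\Theta}$. We use the
following facts from \cite[Secs.4.1--2]{Kol13}. The lc centers of $(Y,\Theta)$ and
of $(Y,S)$ are the same. They are $Y$ and the irreducible components of the
intersections of components of $S$, and they are normal. So an lc center $P$ is the
end of a chain of lc centers
\[
Y=P_0\supset P_1\supset\cdots\supset P_k=P,
\]
each a divisor in the preceding one. Set $B_0:=S$. Then $P_{j+1}$ is a component of
$\rdown{B_j}$, and $B_{j+1}:=\diff_{P_{j+1}}(B_j-P_{j+1})$ is effective.

\property{1} Let $C$ be an effective $\QQ$-divisor such that $(Y,S+C)$ is lc. Then
$P\not\subset\supp C$. Iterated adjunction gives
$(K_Y+S+C)|_{P_j}\sim_\QQ K_{P_j}+B_j+C|_{P_j}$, and $(P_j,B_j+C|_{P_j})$ is lc.

\property{2} If $P$ is a minimal lc center, then $(P,B_k+\{\Theta\}|_P)$ is klt.

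\medskip

We also need a fact about surfaces, which is read off from the formula for the
different \cite[3.45]{Kol13}.

\property{3} Let $(Q,B)$ be lc and $T$ a normal component of $\rdown{B}$. If a prime
divisor of $T$ lies on a second component of $\rdown{B}$, then it has coefficient
$1$ in $\diff_T(B-T)$.
\end{say}

\begin{lem}\label{ideals.lem}
In the notation of Paragraph~\ref{adj.say}, let $P$ be a minimal lc center, and $D$
a reduced divisor such that $(Y,S+D)$ is lc. Set $E:=D\cap P$ and
\[
\Gamma:=B_k+D|_P,\qquad \Lambda:=B_k+\{\Theta\}|_P+D|_P .
\]
Then $(P,\Gamma)$ is lc and $\JJ(P,\Gamma)=\JJ(P,\Lambda)=\II_E$.
\end{lem}

\begin{proof}
By (\ref{adj.say}.1), $P\not\subset D$ and the pairs $(P_j,\Gamma_j)$ are lc, where
$\Gamma_j:=B_j+D|_{P_j}$. As $D$ is $\QQ$-Cartier, $D\cap P_j$ has pure codimension
$1$ in $P_j$.

We claim that every component of $D\cap P_j$ has coefficient $1$ in $\Gamma_j$. This
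is clear for $j=0$. A component of $D\cap P_{j+1}$ lies on a component of
$D\cap P_j$. By induction the latter is a component of $\rdown{\Gamma_j}$, and it is
not $P_{j+1}$. So (\ref{adj.say}.3) gives the inductive step.

Thus $E\leq\Gamma$. Also $D|_P\leq E$, because $D|_P$ is supported on $E$ and
$D|_P\leq\Gamma$. We check that
\[
\II_E\subset\JJ(P,\Lambda)\subset\JJ(P,\Gamma)\subset\II_E .
\]
If a local function $\phi\neq0$ vanishes on $E$, then
$\operatorname{div}\phi\geq E\geq D|_P$. Hence, for every divisor $F$ over $P$,
\[
\ord_F\phi+a(F,P,\Lambda)\geq a(F,P,\Lambda-D|_P)>-1
\]
by (\ref{adj.say}.2). This is the first inclusion. The second holds since
$\Lambda-\Gamma$ is effective and $\QQ$-Cartier, and the third since $E\leq\Gamma$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main.thm}}{\ }

\noindent
We keep the assumptions of Paragraph~\ref{reductions.say}. The following describes
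one enlargement.

\begin{prop}\label{step.prop}
Let $V\subsetneq X$ be closed with $\mld(V,X,\Delta)<\lcg(n)$. Let $W$ be minimal
among the lc centers of $(X,\Delta)$ that are not contained in $V$. Then
$h^i\bigl(\DB_{V\cup W,V}\bigr)=0$ for $i>0$.
\end{prop}

\begin{proof}
Minimal lc centers of an lc pair are normal; see \cite[4.8]{Amb03} or
\cite[9.1]{Fuj11}. Applying this on $X\setminus V$, we see that $W\setminus V$ is
normal. Let $\nu:\bar W\to W$ be the normalization and $Z:=\nu^{-1}(V)$. By
(\ref{db.say}.3),
\[
\DB_{V\cup W,V}\simeq R\nu_*\DB_{\bar W,Z}.
\]
Since $\nu$ is finite, it suffices to show that $(\bar W,Z)$ is a Du~Bois pair.

Take $g:(Y,\Theta)\to X$, $D$ and $\epsilon$ as in Lemma~\ref{model.lem}. Over
$X\setminus V$ the pair $(Y,\Theta)$ is crepant to $(X,\Delta)$, so one of its lc
centers maps onto $W$. Inside that center choose a minimal lc center $P$ of
$(Y,\Theta)$. By (\ref{adj.say}.1), $P$ is not contained in $D=g^{-1}(V)$. So $g(P)$
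is an lc center of $(X,\Delta)$ that lies in $W$ but not in $V$. Therefore $g(P)=W$.

As $P$ is normal, $g|_P$ lifts to $f:P\to\bar W$, and $f^{-1}(Z)=D\cap P$. The
divisors $\Gamma$ and $\Lambda$ of Lemma~\ref{ideals.lem} satisfy conditions (1) and
(3) of Proposition~\ref{descent.prop}. Condition (2) holds because
\[
-(K_P+\Lambda)\sim_\QQ-(K_Y+\Theta+D)|_P\sim_\QQ(1-\epsilon)(-D)|_P .
\]
Thus $(\bar W,Z)$ is a Du~Bois pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
If $V\neq X$, choose $W$ as in Proposition~\ref{step.prop}. By (\ref{triangle.eq}),
the restriction map $h^i(\DB_{V\cup W})\to h^i(\DB_V)$ is surjective for $i=0$ and
bijective for $i>0$. The set $V\cup W$ again has $\mld<\lcg(n)$, so we can repeat
this. There are finitely many lc centers and $X$ is one of them, so we eventually
reach $X$. Hence
\begin{equation}\label{final.eq}
h^i(\DB_X)\to h^i(\DB_V)\quad
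\text{is surjective for $i=0$ and bijective for $i>0$.}
\end{equation}

This applies also to the empty set, and shows that $h^i(\DB_X)=0$ for $i>0$.
Returning to the given $V$, we get $h^i(\DB_V)=0$ for $i>0$. By (\ref{db.say}.2),
the surjection in degree $0$ is the composite $\OO_X\to\OO_V\subset h^0(\DB_V)$. So
$\OO_V=h^0(\DB_V)$, and $V$ is Du~Bois.
\end{proof}

\subsection*{Comments}{\ }

\noindent
If $(X,\Delta)$ is klt, then there is only one enlargement, with $W=X$ and $P=Y$,
and we essentially recover the argument of \cite[Par.7]{KK25}. For $\mld=0$ we
recover the Du~Bois property of lc centers. We do not offer this as a simplification
of \cite{KK10}, which does not need the results of \cite{Bir12, HX13}.

\begin{say}[Crepant log structures]
The more general \cite[Thm.12]{KK25} has the same proof. There $X$ is the normal
base of a projective surjection $(X',\Delta)\to X$ with connected fibers, where
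$(X',\Delta)$ is lc of dimension $n$ and $K_{X'}+\Delta$ is relatively trivial.
Discrepancies are computed on $(X',\Delta)$, and centers are taken on $X$.

In Lemma~\ref{model.lem} we start from a dlt model of $(X',\Delta)$, so $g$ need not
be birational. The MMP still cannot end with a Mori fiber space, since $D$ does not
dominate $X$. In Proposition~\ref{step.prop} the normality of $W\setminus V$ is
again given by \cite[4.8]{Amb03}, which covers quasi-log varieties. Nothing else
changes.
\end{say}

\end{document}
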